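\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\B{\mathcal B}
\def\eps{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Complete bipartite graphs flexible in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flexible planar frameworks with a complete bipartite graph are all known.
We study the same problem in space. Among frameworks with no four coplanar
joints, we find the flexible ones for every generically rigid $K_{m,n}$, apart
from eight small graphs: one part must lie at vertices of a rectangular box, and
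the other on a quartic curve with the same planes of symmetry. In particular,
$K_{6,7}$ is rigid in every general position. This allows us to list all triples
$(d,m,n)$ for which $K_{m,n}$ can flex in general position in dimension $d$.
These results hold in Euclidean, spherical and hyperbolic geometry.
We also construct a twelve-parameter family of flexible realizations of $K_{8,8}$
in Euclidean $3$-space, and prove that in dimension $d$ flexibility forces one of
the parts onto a quadric of rank at most $(2d+2)/3$.
\end{abstract}

\maketitle

\section{Introduction. Main results}\label{s.intro}

Dixon \cite{Di} found two ways in which the planar linkage $K_{3,3}$ can move,
contrary to the count of parameters. The planar problem has since been solved for
all complete bipartite graphs; see Kovalev and Orevkov \cite{KO}. Here we treat
the Euclidean space $E^3$ (Theorems~\ref{t1}, \ref{t2} and \ref{t4}) and higher
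dimensions (Theorems~\ref{t3} and \ref{t5}). In \S\ref{s.noneucl} we extend
Theorems~\ref{t1}--\ref{t3} to spherical and hyperbolic spaces.

An \emph{$(m,n)$-framework} in $E^d$ is a pair of disjoint sets $P$, $Q$ of $m$
and $n$ points. These sets are its \emph{parts}, their points are its
\emph{joints}, and the pairs $(p,q)\in P\times Q$ are its \emph{rods}.
The framework is \emph{flexible} if the joints can be moved continuously so that
all rods keep their lengths while some other distance changes. Otherwise it is
\emph{rigid}. It is in \emph{general position} if no $d+1$ joints lie in a
hyperplane.

\begin{theorem}\label{t1}
Consider an $(m,n)$-framework in $E^3$ with $n\ge9$. Suppose that $P$ is not
contained in a plane and $Q$ is not contained in a union of two planes.
Then the framework is flexible if and only if the following condition holds.

{\rm(BQ)} In some Cartesian coordinates, the map $\sq(x)=(x_1^2,x_2^2,x_3^2)$
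sends $P$ to a single point, and sends $Q$ into a line $L$ that does not contain
this point.
\end{theorem}

\begin{remark}\label{r.BQ}
Condition (BQ) puts $P$ at vertices of a box, and $Q$ on a quartic curve symmetric
in the three mid-planes of the box. Its sufficiency is easy. Multiply the
coordinates of the joints of $P$ by $\lambda_1,\lambda_2,\lambda_3$, and divide
those of the joints of $Q$ by the same numbers. The squared length of a rod $(p,q)$
changes by
$$
 \textstyle\sum_i\big((\lambda_i^2-1)p_i^2+(\lambda_i^{-2}-1)q_i^2\big).
$$
This vanishes for all rods once it vanishes for two values of $\sq(q)$ in $L$.
The two resulting equations have independent differentials at $\lambda=(1,1,1)$,
because $\sq(P)\notin L$. So they define a curve. The point of the theorem is that
there are no other flexes, even when $P$ has only four joints.
\end{remark}

\begin{theorem}\label{t2}
Let $m\ge6$ and $n\ge7$. An $(m,n)$-framework in $E^3$ in which no four joints of
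the same part are coplanar is rigid.
\end{theorem}

For $2\le m\le n$, the graph $K_{m,n}$ is generically rigid in $E^3$ if and only if
$m\ge4$ and $m+n\ge10$ \cite{BR}. Any six vertices of a box include four coplanar
ones. Hence the two theorems give the following classification.

\begin{corollary}\label{cor}
Let $4\le m\le n$ and $m+n\ge10$, and let $(m,n)$ be none of
$$
 (4,6),\ (4,7),\ (4,8),\ (5,5),\ (5,6),\ (5,7),\ (5,8),\ (6,6).
$$
An $(m,n)$-framework in general position in $E^3$ is flexible if and only if it
satisfies {\rm(BQ)}, and this is possible only for $m\le5$.
\end{corollary}

We do not classify the flexes for these eight pairs, nor those of frameworks both
of whose parts are covered by two planes. The question of existence in general
position, however, has a complete answer in all dimensions.

\begin{theorem}\label{t3}
Let $2\le m\le n$ and $d\ge2$. A flexible $(m,n)$-framework in general position in
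$E^d$ exists exactly in the following cases:
\begin{enumerate}
\item $d=2$, and $m=2$ or $n\le4$;
\item $d=3$, and $m\le5$ or $n\le6$;
\item $d\ge4$.
\end{enumerate}
\end{theorem}

Small frameworks in space have motions of quite another kind than (BQ).
Write the points of $E^3$ as $(\zeta,z)\in\C\times\R$, and define two maps to
$\C\times\R^3=\R^5$ by
$$
 \pi_\pm(\zeta,z)=\big(\zeta^2,\;z,\;\pm|\zeta|^2,\;z^2+\tfrac12|\zeta|^2\big).
$$
They are invariant under the half-turn $(\zeta,z)\mapsto(-\zeta,z)$.

\begin{theorem}\label{t4}
Let $D\subset\R^5$ be a two-dimensional subspace, and let $A_\pm\in\R^5$ be such
that $A_--A_+$ and $(0,0,1,0)$ are linearly independent modulo $D$.
Then every framework with non-coplanar parts such that
$$
 \pi_+(P)\subset A_++D,\qquad \pi_-(Q)\subset A_-+D
$$
is flexible. This gives a twelve-parameter family of flexible $(8,8)$-frameworks.
In a general member of the family, each part contains six joints no four of which
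are coplanar.
\end{theorem}

These mechanisms have $64$ rods on $16$ joints, where $42$ rods generically suffice
for rigidity. The half-turn does not explain their mobility: a count of symmetric
parameters guarantees a motion for five orbits of joints, and here there are eight.

For $d\ge4$ general position no longer forces rigidity, but another condition does.
By the \emph{rank} of a quadric (possibly complex) we mean the rank of its
homogeneous equation.

\begin{theorem}\label{t5}
Let $d\ge3$. If a framework in $E^d$ is flexible, then one of its parts lies on a
quadric of rank at most $(2d+2)/3$. There are flexible frameworks in $E^d$ in which
neither part lies on a quadric of rank less than $\lfloor 2d/3\rfloor$.
\end{theorem}

Thus the bound is exact when $3$ divides $d$, and is off by at most one otherwise.

In the plane, the flexible $(m,n)$-frameworks were determined by Maehara and
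Tokushige \cite{MT} for $m\ge3$, $n\ge5$. For $m=n=3$ see Walter and Husty
\cite{WH}, and Gallet, Grasegger, Legersk\'y and Schicho \cite{GGLS} for the sphere.
The paper \cite{KO} covers all cases in the three geometries. Theorem~\ref{t1} is a
spatial counterpart of the result of \cite{MT}. In arbitrary dimension,
infinitesimal flexes were described in terms of quadrics by Bolker and Roth
\cite{BR} and Whiteley \cite{Wh}. Pairs of frameworks with equal rod lengths were
described by Stachel \cite{St} by means of Ivory's theorem; see also
\cite[\S3]{RS}. Our Lemma~\ref{l.leg} is a reformulation of that description.
The idea of studying a linkage through the points at infinity of its complex
configuration curve comes from bond theory \cite{HSS}. The motions by reciprocal
stretching, used in Remark~\ref{r.BQ} and in the next proof, are direct extensions
of the planar mechanisms of Dixon and Bottema \cite{Di,Bo,Wu}, and we claim no
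novelty for them. We have not found the mechanisms of Theorem~\ref{t4} in the
literature.

\begin{proof}[Proof of Theorem~\ref{t3}, assuming Theorem~\ref{t2}]
Non-existence follows from \cite{MT} for $d=2$, since for $m\ge3$, $n\ge5$ a
flexible planar framework has collinear parts. For $d=3$ it is Theorem~\ref{t2}.

We turn to examples. It suffices to give the largest ones, because we may delete
joints while keeping two joints of $P$ whose distance varies. Write
$E^d=E_1\oplus E_2$ and put
$$
 X=\{(x_1,x_2): |x_1|=a_1,\ |x_2|=a_2\},\qquad
 Y=\{(y_1,y_2): |y_1|=b_1,\ |y_2|=b_2\}
$$
with generic positive $a_i,b_i$. Multiply $x_i$ by $\lambda_i$ and divide $y_i$ by
$\lambda_i$. All distances between $X$ and $Y$ are preserved as long as
$\sum(a_i^2\lambda_i^2+b_i^2\lambda_i^{-2})$ is constant, and this condition
defines a curve through $(1,1)$.

For $d\ge4$ take $\dim E_1=2$. Then $X$ and $Y$ are connected analytic manifolds
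lying in no hyperplane. So any number of joints in general position can be chosen on
them, one after another. For $d=3$, each of $X$, $Y$ is a pair of circles, and the
same procedure gives three joints on each of the four circles, that is, a
$(6,6)$-framework. For $d=2$ we get Bottema's $(4,4)$-framework. Also, every planar
$(2,n)$-framework in general position is flexible.

It remains to treat $d=3$, $m=5$. Let $P$ consist of $(-1,-1,-1)$ and the four
vertices of $[-1,1]^3$ with $x_1x_2x_3=1$. No four of them are coplanar. Choose $Q$
on the arc $(\sqrt{1+\tau},\sqrt{2+\tau},\sqrt{3-2\tau})$, $|\tau|<1$, which lies in
no plane, and apply Remark~\ref{r.BQ}.
\end{proof}

Theorems~\ref{t1} and \ref{t2} are proved in \S\S\ref{s.scheme}--\ref{s.end},
Theorem~\ref{t4} in \S\ref{s.new}, and Theorem~\ref{t5} in \S\ref{s.rank}.
No computer calculations are used.

\section{A general scheme of the proof}\label{s.scheme}

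In this section $d$ is arbitrary and each part affinely spans $E^d$.
For a polynomial $f$ of degree at most two on $\C^d$, let $f''$ be its Hessian
matrix. Let $\hat f$ be the symmetric matrix of size $d+1$ whose quadratic form
takes the value $2f(y)$ at $(y,1)$. The rank of $f$ is the rank of $\hat f$.
Let $I(X)$ be the space of such polynomials vanishing on a set $X$.

If
$$
 \psi(y)=\tfrac12\,y^THy+u\cdot y+w,\qquad \det H\ne0,
$$
then the Legendre transform of $\psi$ is
\begin{equation}\label{e.leg}
 \varphi(x)=\tfrac12(x-u)^TS(x-u)-w,\qquad S=H^{-1}.
\end{equation}
The letters $\varphi,S,H,u,w$ will always be related to $\psi$ in this way.
Put $\psi_0(y)=\frac12|y|^2$, and let $V$ be the set of real $\psi$ with positive
definite $H$ such that
\begin{equation}\label{e.main}
 \varphi-\psi_0\in I(P),\qquad \psi-\psi_0\in I(Q).
\end{equation}

\begin{lemma}\label{l.leg}
The set $V$ is homeomorphic to the space of frameworks with the same rod lengths as
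$(P,Q)$, taken up to isometry, and $\psi_0$ corresponds to $(P,Q)$.
In particular, $V$ is compact.
\end{lemma}

\begin{proof}
Let the points $\tilde p_i,\tilde q_j$ have the same rod lengths as the joints
$p_i,q_j$. Then
$(\tilde p_i-\tilde p_1)\cdot(\tilde q_j-\tilde q_1)=(p_i-p_1)\cdot(q_j-q_1)$.
These numbers form a matrix of rank $d$. It follows that the new joints are the
images of the old ones under affine maps $\tilde x=Ax+a$ (for $P$) and
$\tilde y=(A^T)^{-1}y+b$ (for $Q$). Hence
\begin{equation}\label{e.young}
 \tfrac12|\tilde x-\tilde y|^2=\varphi(x)+\psi(y)-x\cdot y
\end{equation}
with quadratic polynomials $\varphi$, $\psi$, unique up to adding opposite
constants. The minimum of the left side over either variable is zero, so $\varphi$
and $\psi$ are Legendre transforms of each other. The equality of the rod lengths
says that $(\varphi-\psi_0)(p)+(\psi-\psi_0)(q)=0$ for all rods. So exactly one
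choice of the constant gives \eqref{e.main}.

Conversely, for $\psi\in V$ the maps $\tilde x=S^{1/2}x$ and
$\tilde y=S^{1/2}\nabla\psi(y)$ satisfy \eqref{e.young}. The two constructions are
continuous and mutually inverse up to isometry.
\end{proof}

By \eqref{e.young}, the functions $\varphi-\psi_0$ and $\psi-\psi_0$ do not depend on
the choice of Cartesian coordinates.

Suppose that the framework is flexible. Then $\psi_0$ is not isolated in the
semialgebraic set $V$. By the curve selection lemma, $V$ contains an arc that starts
at $\psi_0$ and lies in an irreducible algebraic curve defined over $\R$.
Let $C$ be the smooth projective model of this curve. We regard $\psi$ and $\varphi$
as meromorphic functions on $C$ whose values are polynomials. They are not constant,
and they satisfy \eqref{e.main} identically. Let $W\subset I(Q)$ be the complex
linear span of the values of $\psi-\psi_0$. It is defined over $\R$.
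Put $\B=\psi_0+W$.

\begin{lemma}\label{l.oval}
If $\psi$ has a pole at a real point of $C$, then $C$ is not rational.
In particular, $\dim W\ge2$.
\end{lemma}

\begin{proof}
The set of points of $C(\R)$ where $\psi$ is regular and $H$ is positive definite is
non-empty and open. It is the preimage of the compact set $V$, so it is also closed.
Thus some component of $C(\R)$ contains no pole. But the real locus of a rational
curve is connected. If $\dim W=1$, then $C$ is a real line, and its point at
infinity is a real pole.
\end{proof}

The plan is as follows. In \S\ref{s.poles} we show that the leading coefficient of
$\psi$ at a pole is a cone or a cylinder, placed in a special way with respect to
$P$. When $\dim W=2$, this makes $C$ a plane cubic or quartic. We then show that the
equations imposed by the different joints of $P$ coincide on the whole plane $\B$,
which gives (BQ) (\S\ref{s.plane}). Finally, in \S\ref{s.end} we check that
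$\dim W=2$ under the hypotheses of Theorems~\ref{t1} and \ref{t2}.

\section{The poles of $\psi$}\label{s.poles}

In this and the next section $d=3$, the framework is flexible, $P$ is not contained
in a plane, and $Q$ is not contained in two planes.

A polynomial of rank at most two is a product of two affine functions, and the real
zeros of a non-zero complex affine function lie in a real plane. Hence non-zero
elements of $I(P)$ have rank at least $2$, and those of $I(Q)$ have rank at least $3$.
A pencil of conics has a singular member. Therefore \emph{two elements of $I(Q)$
whose matrices have a common non-zero kernel vector are proportional.}

Put $M=\hat\psi$, and for $p\in P$ put
$$
 M_p=\begin{pmatrix}H&u-p\\ (u-p)^T&2w+|p|^2\end{pmatrix}.
$$
We regard these matrices also as bilinear forms. The difference $M_p-M$ does not
depend on $\psi$. By \eqref{e.leg},
\begin{equation}\label{e.Delta}
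\begin{aligned}
 \Delta_p:=\det M_p&=(2w+|p|^2)\det H-(p-u)^T\adj(H)(p-u)\\
 &=\big(|p|^2-2\varphi(p)\big)\det H .
\end{aligned}
\end{equation}
Thus $M_p$ is singular along $C$, and its rank is generically $3$.

\begin{lemma}\label{l.pole}
Let $t$ be a local parameter at a pole of $\psi$, and let
$\psi=t^{-\beta}G+\cdots$ with $G\ne0$. Then $G\in W$ has rank $3$.
Let $k$ span the kernel of $\hat G$.
\begin{enumerate}
\item[(a)] Up to a factor, either $k=(o,1)$, where $o$ is a real point equidistant
from all joints of $P$, or $k=(e,0)$, where $e$ is real and $P$ lies in two planes
orthogonal to $e$.
\item[(b)] All coefficients of the principal part of $\psi$ are multiples of $G$.
\item[(c)] There is $f\in W$ with $\hat f(k,k)\ne0$.
\item[(d)] $\ord\det H\equiv\beta\pmod 2$.
\end{enumerate}
\end{lemma}

We call the point $[k]\in\mathbb P^3$ the \emph{vertex} of the pole. It determines
$G$ up to a factor.

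\begin{proof}
We have $t^\beta M_p\to\hat G$. So $\hat G$ is singular, and hence of rank $3$.
Fix a complement $U$ of $\C k$ in $\C^4$. A kernel vector of $M_p$ can be normalized
as $Y_p=k+z_p$, where $z_p\in U$ is regular and vanishes at $t=0$.
The vector $MY_p=(M-M_p)Y_p$ is regular, and $\hat G$ is injective on $U$. Therefore
\begin{equation}\label{e.zz}
 z_p-z_{p'}=O(t^\beta)\qquad(p,p'\in P).
\end{equation}
Write $Y_p=(\xi_p,\nu_p)\in\C^3\times\C$. Here $\nu_p\not\equiv0$, since
$\det H\not\equiv0$. The identity $(M_p-M_{p'})(Y_p,Y_{p'})=0$ reads
\begin{equation}\label{e.trap}
 (p-p')\cdot\Big(\xi_p+\frac{\nu_p}{\nu_{p'}}\,\xi_{p'}\Big)
 =\big(|p|^2-|p'|^2\big)\nu_p .
\end{equation}
We shall deduce from it (a) and the estimate
\begin{equation}\label{e.z}
 z_p=O(t^\beta).
\end{equation}

\smallskip
\emph{Case 1: $k=(o,1)$.} Take $U=\C^3\times\{0\}$, so that $\nu_p=1$. At $t=0$,
equation \eqref{e.trap} gives $2(p-p')\cdot o=|p|^2-|p'|^2$. Thus $o$ is the centre
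of a sphere through $P$. Subtracting this relation from \eqref{e.trap} and using
\eqref{e.zz}, we get $(p-p')\cdot z_{p_1}=O(t^\beta)$ for a fixed $p_1\in P$ and all
$p,p'$. The differences $p-p'$ span $\C^3$, so \eqref{e.z} follows.

\smallskip
\emph{Case 2: $k=(e,0)$.} Take $U=U_0\times\C$, where $U_0$ is a complement of $\C e$
in $\C^3$. Then $\xi_p=e+v_p$ with $v_p\in U_0$, and both $v_p$ and $\nu_p$ tend to
zero. If $e\cdot p\ne e\cdot p'$, then \eqref{e.trap} gives $\nu_p/\nu_{p'}\to-1$.
This cannot hold for all pairs among three joints. So $e\cdot p$ takes at most two
values on $P$, and it takes two because $P$ spans. Thus $P$ splits into two classes.
The differences within the classes span the plane $e^\perp$. In particular $e$ may be
taken real, which proves (a).

For $p,p'$ in different classes, $\nu_p-\nu_{p'}=(2+o(1))\nu_p$. Hence
$\nu_p=O(t^\beta)$ by \eqref{e.zz}. For $p,p'$ in the same class,
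$\nu_p/\nu_{p'}\to1$, and \eqref{e.trap} with \eqref{e.zz} gives
$(p-p')\cdot v_{p_1}=O(t^\beta)$. The pairing of $e^\perp$ with $U_0$ is
non-degenerate, so $v_{p_1}=O(t^\beta)$. This proves \eqref{e.z}.

\smallskip
By \eqref{e.z}, the vector $Mk=MY_p-Mz_p$ is regular. So every coefficient of the
principal part of $\psi$ is an element of $W$ whose matrix annihilates $k$.
This gives (b).

Next, $M_p(k,k)=M_p(z_p,z_p)=O(t^\beta)$ tends to zero. At $\psi=\psi_0$ the same
quantity equals $|o-p|^2$ or $|e|^2$, which is positive. So it is not constant on
$\B$, and this is (c).

Finally, $\adj M_p=\gamma\,Y_pY_p^T$ for a scalar function $\gamma$, and
$\ord\gamma=-3\beta$ because $\adj\hat G\ne0$. The corner entry of this equality is
$\det H=\gamma\nu_p^2$, whence (d).
\end{proof}

\begin{lemma}\label{l.span}
The leading coefficients of $\psi$ at its poles span $W$.
\end{lemma}

\begin{proof}
Apply to $\psi-\psi_0$ a linear form on $W$ that vanishes on all of them.
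By Lemma~\ref{l.pole}(b) we get a function on $C$ without poles. It vanishes at a
point where $\psi=\psi_0$, so it is zero. Hence the form is zero.
\end{proof}

\begin{lemma}\label{l.odd}
If $\psi$ is regular at a point of $C$ where $\det H$ has a zero of odd order, then
$H=0$ at this point.
\end{lemma}

\begin{proof}
Let $t^{e_1},t^{e_2},t^{e_3}$, with $0\le e_1\le e_2\le e_3$, be the Smith normal form
of $H$. Then $S$ has a pole of order $e_3$, and the rank of its leading coefficient
is the number of $e_i$ equal to $e_3$. By \eqref{e.leg}, the leading coefficient of
$\varphi$ has the same rank. It belongs to $I(P)$, so this rank is at least $2$.
Thus $e_2=e_3$, and $e_1$ is odd. In particular $e_1>0$.
\end{proof}

\section{The case when the configuration curve is plane}\label{s.plane}

\begin{proposition}\label{p.plane}
Under the assumptions of \S\ref{s.poles}, if $\dim W\le2$, then {\rm(BQ)} holds.
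\end{proposition}

\begin{proof}
By Lemma~\ref{l.oval}, $\B$ is a plane. Let $\Gamma$ be the image of $C$ in its
projective closure, and let $N$ be the degree of $\Gamma$.

\smallskip
\emph{Step 1: $\Gamma$ is a smooth cubic or an irreducible quartic.}
Each $\Delta_p$ is a polynomial on $\B$ of degree at most $4$ that vanishes on
$\Gamma$. Its homogeneous part of degree $4$ is the binary form
$\delta(f)=\det\hat f$ on $W$, which does not depend on $p$.

A pole with leading coefficient $G$ and vertex $[k]$ is mapped to the point $[G]$ of
the line at infinity. The derivative of $\delta$ at $G$ in a direction $f$ is a
non-zero multiple of $\hat f(k,k)$. So, by Lemma~\ref{l.pole}(c), $[G]$ is a simple
root of $\delta$. Hence the quartic $\Delta_p=0$ is smooth at $[G]$ and transverse
there to the line at infinity. The same is then true of its component $\Gamma$.

It follows that $\psi$ has exactly $N\le4$ poles, all of them simple, and that they
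lie over distinct simple roots of $\delta$. The vertices are real, so the points
$[G]$ are real, and so are the poles. By Lemma~\ref{l.oval}, $\Gamma$ is not rational.
Thus $N=4$, or $N=3$ and $\Gamma$ is smooth. In both cases $\delta$ has at least
three simple roots, so \emph{its four roots are distinct}.

\smallskip
\emph{Step 2: $\Delta_p=\Delta_{p'}$ on the whole of $\B$ for all $p,p'\in P$.}
The difference $\Delta_p-\Delta_{p'}$ has degree at most $3$ and vanishes on $\Gamma$.
If $N=4$, it is therefore zero.

Let $N=3$. By Lemma~\ref{l.pole}(d), the function $\det H$ has odd order at each of
the three poles. The sum of its orders over $C$ is zero, so it has odd order at some
other point. By Lemma~\ref{l.odd}, $H=0$ at the corresponding point of $\B$.
Formula \eqref{e.Delta} shows that all the $\Delta_p$ vanish there to order at least
two. So $\Delta_p-\Delta_{p'}$ is not an equation of the smooth cubic $\Gamma$, and it
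is zero again.

\smallskip
\emph{Step 3: principal axes.} By Step~2 and \eqref{e.Delta}, for every $\psi\in\B$
with $\det H\ne0$ the function $2\varphi(x)-|x|^2$ is constant on $P$.
Take a real $f\in W$ with $\delta(f)\ne0$. Choose Cartesian coordinates in which
$f=\sum(\frac12\mu_iy_i^2+\kappa_iy_i)+f(0)$. For $\psi=\psi_0+\tau f$ we have, up to
a term independent of $x$,
$$
 2\varphi(x)-|x|^2=\sum_{\mu_i\ne0}\Big(x_i+\frac{\kappa_i}{\mu_i}\Big)^2
 \Big(\frac1{1+\tau\mu_i}-1\Big)-2\tau\sum_{\mu_i=0}\kappa_ix_i .
$$
The functions $\tau$ and $(1+\tau\mu)^{-1}-1$, for distinct $\mu\ne0$, are linearly
independent. Hence each of the sums
\begin{equation}\label{e.sums}
 \sum_{\mu_i=0}\kappa_ix_i,\qquad
 \sum_{\mu_i=\mu}\Big(x_i+\frac{\kappa_i}{\mu}\Big)^2\quad(\mu\ne0)
\end{equation}
is constant on $P$.

Since $P$ spans, the first sum shows that $\mu_i=0$ implies $\kappa_i=0$.
Then $f$ would not depend on $y_i$, contrary to $\delta(f)\ne0$. So all $\mu_i$ are
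non-zero. Adding the remaining sums, we see that the centre of the quadric $f$ is
equidistant from the joints of $P$. There is only one such point, and we take it as
the origin. By continuity, no element of $W$ has linear terms.

Now $\delta(f)=2f(0)\det f''$, so the binary cubic $\det f''$ is square-free.
Then so is the ternary form $\det(f''-\mu\,\mathrm{Id})$. Hence a general real
$f\in W$ has three distinct eigenvalues. For such $f$, by \eqref{e.sums}, each $x_i^2$
is constant on $P$. So $\sq(P)$ is a point, and each principal axis of $f$ is
orthogonal to two planes covering $P$. There are at most seven directions with this
property, since such a direction is determined by the way it splits four non-coplanar
joints into two classes. Therefore the principal axes do not change under small
variations of $f$, and all of $W$ is diagonal in the same coordinates.

Thus $W$ is a two-dimensional space of affine functions of $\sq(y)$. Their common
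zeros form a line $L$ containing $\sq(Q)$. Suppose that $\sq(P)\in L$, that is,
$W\subset I(P)$. Take $\psi\ne\psi_0$ on the initial arc in $V$. Then
$\varphi(p)+\psi(p)=|p|^2$ for all $p\in P$. By \eqref{e.young}, the two affine maps
of Lemma~\ref{l.leg} agree on $P$. So $A=(A^T)^{-1}$, the deformed framework is
congruent to the original one, and $\psi=\psi_0$. This is a contradiction.
\end{proof}

\section{Completing the proofs of Theorems~\ref{t1} and \ref{t2}}\label{s.end}

\begin{proof}[Proof of Theorem~\ref{t1}]
Sufficiency was shown in Remark~\ref{r.BQ}. Let the framework be flexible.
Quadrics of rank at most $2$ form a subvariety of codimension $3$ in $\mathbb P^9$, so
$\dim W\le3$. By Proposition~\ref{p.plane}, it remains to exclude $\dim W=3$.

In that case the quadrics of $W$ have at least nine common points. By B\'ezout's
theorem they contain a common irreducible curve $Z\subset\mathbb P^3$. They are
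irreducible, so $\deg Z\le4$. Degree $4$ is impossible, because a complete
intersection of two quadrics lies only on the quadrics of their pencil.

If $Z$ is a plane curve of degree at least $2$, then the restrictions of the elements
of $W$ to its plane are proportional. So some non-zero element vanishes on that
plane and has rank at most $2$, which is impossible.

If $Z$ is the line $x_0=x_1=0$, restrict $f\in W$ to the plane $(x_0,x_1)=(as,bs)$ and
divide by $s$. We get a linear form in $s,x_2,x_3$ whose coefficients have degrees
$2,1,1$ in $(a,b)$. The determinant of this linear map $W\to\C^3$ is a binary quartic
in $(a,b)$. At a root of it, some non-zero element of $W$ again vanishes on a plane.

So $Z$ is a twisted cubic. The vertex of a quadric cone containing $Z$ lies on $Z$,
since the projection from any other point has degree $3$ and cannot map $Z$ onto a
conic. Hence every element of $W$ vanishes at the vertex of every pole.
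This contradicts Lemma~\ref{l.pole}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Suppose that the framework is flexible. Seven points with no four coplanar are not
covered by two planes, so \S\ref{s.poles} applies.

There is at most one vertex of the form $(o,1)$. There is also at most one of the
form $(e,0)$. Indeed, two such vertices would put $P$ on four parallel lines. Then
either one line would contain three joints, or two lines would contain two joints
each. In both cases four joints of $P$ would be coplanar.

By Lemma~\ref{l.span}, $\dim W\le2$. By Proposition~\ref{p.plane}, $P$ lies at the
vertices of a box. So $P$ does lie on four parallel lines, a contradiction.
\end{proof}

\begin{remark}
By the K\H ov\'ari--S\'os--Tur\'an theorem, a graph with $N$ vertices and
$cN^{11/6}$ edges, for a large enough constant $c$, contains $K_{6,7}$. So every
realization of it in general position in $E^3$ has a rigid subframework with $13$
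joints. This is a spatial analogue, with a larger exponent, of the planar theorem of
Raz and Solymosi \cite{RS}.
\end{remark}

\section{A line-symmetric mechanism. Proof of Theorem~\ref{t4}}\label{s.new}

Write a linear form on $\C\times\R^3$ as
$$
 \Lambda(\omega,z,\rho,\nu)=\re(b\omega)+2vz+r\rho+(s-1)\nu,
 \qquad b\in\C,\quad v,r,s\in\R .
$$
Put $a=r+(s+1)/2$, and for $x=(\zeta,z)$ let
$$
 \varphi(x)=\tfrac12\big(a|\zeta|^2+\re(b\zeta^2)+sz^2\big)+vz+c .
$$
For $\Lambda=0$ and $c=0$ this is $\psi_0$. We impose the condition
\begin{equation}\label{e.det}
 a^2-|b|^2=s,
\end{equation}
which says that the two diagonal blocks of $\varphi''$ have equal determinants.
Then the Legendre transform of $\varphi$ is
$$
 \psi(x)=\frac{a|\zeta|^2-\re(b\zeta^2)+(z-v)^2}{2s}-c .
$$
Comparing coefficients, we find
$$
 2\varphi(x)-|x|^2=\Lambda(\pi_+x)+2c,\qquad
 s\big(2\psi(x)-|x|^2\big)=-\Lambda(\pi_-x)+v^2-2sc .
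$$
Hence \eqref{e.main} holds provided that $\Lambda$ vanishes on $D$, that
$2c=-\Lambda(A_+)$, and that
\begin{equation}\label{e.second}
 \Lambda(A_-)-s\Lambda(A_+)=v^2 .
\end{equation}
The forms vanishing on $D$ make up a three-dimensional space. In it, \eqref{e.det} and
\eqref{e.second} are two quadrics through the origin. Their linear parts are
$2r=2\Lambda(0,0,1,0)$ and $\Lambda(A_--A_+)$, which are independent by hypothesis.
So the quadrics meet near the origin in a smooth real curve. By Lemma~\ref{l.leg},
this curve is a flex.

To see that there are real frameworks with eight joints in each part, start with
$D_0=\{(\omega,z,0,0):\re\omega=0\}$. Put $\zeta=x_1+ix_2$ and $z=x_3$.
Modulo $D_0$, each of $\pi_\pm$ is an invertible linear function of $\sq(x)$.
Let $p$ and $q$ be points with non-zero coordinates such that
$p_1^2-p_2^2\ne q_1^2-q_2^2$, and put $A_+=\pi_+p$, $A_-=\pi_-q$. The independence
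condition holds. The preimages of $A_\pm+D_0$ are the vertex sets of two boxes, and
at each vertex the corresponding map to $\R^5/D_0$ is a local diffeomorphism.

Hence, for all nearby pairs of parallel planes $A_\pm+D$, each preimage contains eight
real points close to these vertices. Such pairs depend on $6+3+3=12$ parameters.
They are determined by the resulting frameworks, because the images of three
different orbits of the half-turn in one box affinely span $A_\pm+D_0$.

For the same reason, three orbits of $P$ can be moved arbitrarily near their initial
positions within the family, and the same is true for $Q$. Finally, three general
orbits of a half-turn contain no four coplanar points. Indeed, two orbits
$(\pm\zeta,z)$, $(\pm\zeta',z')$ are coplanar only if $z=z'$ or $\zeta,\zeta'$ are
proportional over $\R$, and a general third orbit avoids the planes spanned by points
of the other two. The theorem is proved. \qed

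\section{Higher dimensions. Proof of Theorem~\ref{t5}}\label{s.rank}

Suppose that the framework is flexible and that all non-zero elements of $I(P)$ and
$I(Q)$ have rank at least $r$, where $3r\ge2d+3$. Then both parts span $E^d$, and we
can use the curve $C$ of \S\ref{s.scheme}.

Write $\varphi=\frac12x^TSx+v\cdot x+c$. By \eqref{e.leg}, the matrices
$$
 \begin{pmatrix}S&v&0\\ v^T&2c&-1\\ 0&-1&0\end{pmatrix},\qquad
 \begin{pmatrix}H&0&-u\\ 0&0&-1\\ -u^T&-1&2w\end{pmatrix}
$$
of size $d+2$ are mutually inverse. At a common pole of $\varphi$ and $\psi$, their
leading coefficients would have product zero, and each would have rank at least $r$.
Since $2r>d+2$, there are no common poles.

Consider a pole of $\varphi$ of order $\alpha$. As in Lemma~\ref{l.odd}, at least $r$
exponents in the Smith normal form of $H$ are equal to $\alpha$. Hence
$H=H_1+O(t^\alpha)$, where $H_1(t)$ is regular and has rank at most $d-r$ for all $t$.
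Note that an element of $I(Q)$ whose Hessian has rank at most $2(d-r)$ is zero, because
its rank is at most $2(d-r)+2<r$.

We apply this observation twice. First, it shows that $\psi$ takes the same value
$\psi_*$ at all poles of $\varphi$. Second, it shows that $\psi-\psi_*=O(t^\alpha)$.
For otherwise the Hessian of the leading coefficient of $\psi-\psi_*$ would be a
limit of multiples of $H_1(t)-H_1(0)$.

So $\psi-\psi_*$ vanishes on the polar divisor of $\varphi$. Therefore the polar
divisor of $\psi$ has at least the degree of that of $\varphi$. By symmetry the two
degrees are equal. Then all non-zero coefficients of the polynomial $\psi-\psi_*$ are
functions on $C$ with the same divisor, so they are proportional. Thus $\dim W=1$,
which contradicts Lemma~\ref{l.oval}.

For the example, write $E^d=E_1\oplus E_2\oplus E_3$ with dimensions differing by at
most one. For $a\in\R^3$ with positive coordinates, let $X_a$ be the set of non-zero
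$x=(x_1,x_2,x_3)$ such that $(|x_1|^2,|x_2|^2,|x_3|^2)$ is proportional to $a$.
This set is invariant under dilations and under the orthogonal groups of the summands.
Hence an element of $I(X_a)$ is homogeneous quadratic, has no terms mixing different
summands, and is constant on the spheres in each summand. So it equals
$\sum\lambda_i|x_i|^2$ with $\sum\lambda_ia_i=0$. If it is non-zero, then at least two
of the $\lambda_i$ are non-zero, and its rank is at least $\lfloor2d/3\rfloor$.

Take non-proportional $a,b$, and finite sets $P\subset X_a$, $Q\subset X_b$ with
$I(P)=I(X_a)$ and $I(Q)=I(X_b)$. The polynomials $\psi=\frac12\sum h_i|y_i|^2$ with
$\sum a_i(h_i^{-1}-1)=\sum b_i(h_i-1)=0$ form a curve in $V$ through $\psi_0$. \qed

\section{Flexibility of spherical and hyperbolic bipartite frameworks}
\label{s.noneucl}

Let $\langle\,,\rangle$ be the Euclidean form ($\eps=1$) or the Lorentzian form
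($\eps=-1$) on $\R^{d+1}$. We realize the sphere and the hyperbolic space as
$\{\langle x,x\rangle=\eps\}$, taking one sheet in the second case. Hyperplanes are
the sections by linear hyperplanes. On the sphere we assume that no two joints are
antipodal. In (BQ) we now use an orthonormal basis of $\R^4$ and the map
$\sq(x)=(x_0^2,\dots,x_3^2)$.

\begin{theorem}\label{t6}
Theorems~\ref{t1}, \ref{t2} and \ref{t3} hold in spherical and hyperbolic spaces.
\end{theorem}

The structure of the proof is unchanged. We give the steps that differ, with $d=3$
until the last subsection.

\subsection{The version of \S\ref{s.scheme}}
The rod lengths fix the numbers $\langle p,q\rangle$. So a framework with the same rod
lengths consists of the points $Ap$ and $(A^*)^{-1}q$ for a linear operator $A$.
It is determined up to isometry by the self-adjoint operator $H=S^{-1}$, where
$S=A^*A$. The equations \eqref{e.main} become
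$$
 \langle Sp,p\rangle=\eps\quad(p\in P),\qquad \langle Hq,q\rangle=\eps\quad(q\in Q).
$$
The set $V$ of the operators $H$ so obtained is compact. It is open in the set of real
solutions of these equations, since an operator close to the identity has a square root
close to the identity. Thus Lemma~\ref{l.oval} holds with $H$ and $\mathrm{Id}$ in
place of $\psi$ and $\psi_0$. Here $I(Q)$ consists of the self-adjoint $f$ with
$\langle fq,q\rangle=0$ on $Q$.

Under (BQ), a diagonal $H$ is subject to three equations with independent
differentials in four unknowns. So (BQ) is sufficient for flexibility.

\subsection{The version of \S\ref{s.poles}}
Put $M=H$ and $M_p=H-\eps\langle p,\cdot\rangle p$. Then
$$
 \Delta_p=\det M_p=\det H-\eps\langle\adj(H)p,p\rangle
 =\big(1-\eps\langle Sp,p\rangle\big)\det H .
$$
Define $k$, $Y_p$ and $z_p$ as before. Relation \eqref{e.zz} still holds, and
\eqref{e.trap} becomes
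$$
 \langle p,Y_p\rangle\langle p,Y_{p'}\rangle
 =\langle p',Y_p\rangle\langle p',Y_{p'}\rangle .
$$
At $t=0$ this shows that $k$ can be scaled so that $\eta_p:=\langle p,k\rangle=\pm1$
for all $p\in P$. This replaces Lemma~\ref{l.pole}(a). In particular $k$ is real, and
there are at most eight possible vertices.

By \eqref{e.zz}, $\langle p,Y_{p_1}\rangle^2-\langle p',Y_{p_1}\rangle^2=O(t^\beta)$.
Factoring this difference of squares gives
$\langle\eta_pp-\eta_{p'}p',z_{p_1}\rangle=O(t^\beta)$. The vectors
$\eta_pp-\eta_{p'}p'$ span $k^\perp$, so \eqref{e.z} holds. Statement (b) and
Lemma~\ref{l.span} follow as before.

For (c), note that at $H=\mathrm{Id}$ the number $\langle M_pk,k\rangle$ is the squared
length of the projection of $k$ to $p^\perp$. It is positive for a joint $p$ not
proportional to $k$. For (d), we have $\adj M_p=\gamma\langle Y_p,\cdot\rangle Y_p$
with $\ord\gamma=-3\beta$, and $\det H=\eps\gamma\langle p,Y_p\rangle^2$.

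In Lemma~\ref{l.odd} there are now four exponents, and $e_3=e_4$. If their sum is odd,
then $e_2>0$. So the conclusion becomes $\operatorname{rank}H\le1$.

\subsection{The version of \S\ref{s.plane} and \S\ref{s.end}}
Step~1 is unchanged, with $\delta(f)=\det f$. So is Step~2, because $\adj H$ vanishes
to order at least two at a point of $\B$ where $\operatorname{rank}H\le1$.

In Step~3 we obtain that $\langle(\mathrm{Id}+\tau f)^{-1}p,p\rangle$ does not depend
on $p\in P$, for every $f\in W$. Expanding in $\tau$, we get the same for
$\langle g(f)p,p\rangle$, where $g$ is any polynomial. Since $\delta$ is square-free,
a general $f$ has four distinct eigenvalues. Its spectral projectors are polynomials
in $f$, so $\langle p,k\rangle^2$ does not depend on $p$ for each eigenvector $k$.
Hence the eigenlines are real and belong to a fixed finite set.

As before, $W$ is then diagonal in one orthonormal basis, $\sq(P)$ is a point, and
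$\sq(Q)$ lies on the line $L$ defined by $W$. Suppose that $\sq(P)\in L$, and take
$H\ne\mathrm{Id}$ on the initial arc, close to $\mathrm{Id}$, with $A=S^{1/2}$.
Then $Ap$ and $A^{-1}p$ both lie in our space, and their product is $\eps$.
So they coincide for all $p\in P$. This gives $S=\mathrm{Id}$, a contradiction.
Thus Proposition~\ref{p.plane} holds, and Theorem~\ref{t1} follows as in
\S\ref{s.end}.

For Theorem~\ref{t2}, fix six joints of $P$ and assign to each vertex $k$ the vector
$(\eta_p)\in\{\pm1\}^6$. For distinct vertices $k$ and $k'$, the planes
$(k+k')^\perp$ and $(k-k')^\perp$ cover the six joints, so each contains exactly
three. Hence the two sign vectors are orthogonal. Three pairwise orthogonal vectors
with entries $\pm1$ exist only in dimensions divisible by $4$. So there are at most two
vertices, and $\dim W\le2$. By Proposition~\ref{p.plane}, the six joints are vertices
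of a projective image of a cube. Then four of them are coplanar, a contradiction.

\subsection{The version of Theorem~\ref{t3}}
Non-existence for $d=2$ follows from the spherical and hyperbolic classifications in
\cite{KO}, and $(2,n)$-frameworks in general position are again flexible.

In each of the other examples in the proof of Theorem~\ref{t3}, each part lies on a
sphere centred at the origin. Shrink the example and lift it by
$x\mapsto(\sqrt{1-\eps|x|^2},\,x)$. The five vertices and the arc then satisfy (BQ).
For the lifts of $X$ and $Y$, let $H$ be scalar on each of $\R$, $E_1$ and $E_2$.
We get two equations with independent differentials in three unknowns, hence a flex.
The joints are chosen in general position one after another, as before. \qed

\end{document}
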